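\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand\dom{\mathrm{dom}}
\newcommand\mvd[2]{\left[ #1 \mathord\twoheadrightarrow #2 \right]}
\newcommand\MVDL{\mathrm{MVDL}}
\newcommand\ESO{\mathrm{ESO}}
\newcommand\Br{\mathrm{Br}}
\renewcommand\models\vDash

\title{Multivalued dependence and bounded quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engstr\"om showed that in team semantics the multivalued dependence atom
expresses the scope dependencies of monotone generalized quantifiers. By work
of Galliani, the atom is also interdefinable with the independence atom, and its
logic defines exactly the existential second order properties of non-empty teams.

We give a short, self-contained proof of all three facts. The main
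simplification is in the last one: the atom defines quantifiers bounded by a
relation, and a prenex sentence can then be translated one quantifier at a time,
without Skolem functions.
\end{abstract}

\keywords{Dependence logic, Independence logic, Generalized quantifiers,
Multivalued dependence, Existential second order logic}

\maketitle

\section{Introduction}

The sentence ``most students read most papers'' allows each student her own set
of papers. It also has a branching reading, in the sense of Barwise
\cite{Barwise}, on which one set of papers serves for all the students
concerned. The difference lies in what a \emph{set} of witnesses may depend on.

Engstr\"om \cite{Engstrom} added generalized quantifiers to V\"a\"an\"anen's
Dependence logic \cite{Vaananen} and found that the right atom for this kind of
dependence is the multivalued dependence of database theory \cite{Fagin}. His
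conclusions about the atom are spread over several propositions, some of them
quoted from Galliani \cite{Galliani}. We collect them in Theorem \ref{main} and
prove them from the definitions. The part of \cite{Engstrom} that deals with
non-monotone quantifiers is not treated here.

\subsection{Teams and generalized quantifiers}

A \emph{team} $X$ over a structure $M$ is a set of assignments with a common
finite domain $\dom(X)$. We put $X(\bar z)=\{s(\bar z) \mid s \in X\}$. If
$\bar y$ consists of $k$ distinct variables and $F$ maps $X$ to subsets of $M^k$,
then
$$X[F/\bar y]=\{s[\bar b/\bar y] \mid s \in X,\ \bar b \in F(s)\}.$$
When $F$ has the constant value $A$ we write $X[A/\bar y]$.

A \emph{monotone quantifier} $Q$ of type $\langle k\rangle$ gives each domain $M$
an upward closed family $Q_M$ of subsets of $M^k$. It is \emph{non-trivial} if
always $\emptyset \notin Q_M$ and $M^k \in Q_M$. We regard $\exists\bar y$ and
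$\forall \bar y$ as such quantifiers, given by the non-empty sets and by
$\{M^k\}$; they have the same effect as the corresponding blocks of unary
quantifiers.\footnote{This is the \emph{lax} reading of $\exists$. The strict
reading is dealt with in Section \ref{discussion}.}

Formulas are in negation normal form. Leaving $M$ implicit, the truth conditions
are as follows.
\begin{itemize}
\item $X$ satisfies a first order literal iff every $s \in X$ does.
\item $X \models \varphi \land \psi$ iff $X \models \varphi$ and $X \models \psi$.
\item $X \models \varphi \lor \psi$ iff $X=Y \cup Z$ with $Y \models \varphi$ and
$Z \models \psi$.
\item $X \models Q\bar y\,\varphi$ iff $X[F/\bar y] \models \varphi$ for some
$F: X \to Q_M$.
\item $X \models Q\bar y \backslash \bar x\,\varphi$ iff there is such an $F$ with
$F(s)$ depending only on $s(\bar x)$.
\item $X \models \mvd{\bar x}{\bar y}$ iff $s[s'(\bar y)/\bar y] \in X$ for all
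$s,s' \in X$ that agree on $\bar x$.
\item $X \models \bar y \perp_{\bar x} \bar z$ iff for all $s,s' \in X$ that agree
on $\bar x$, some member of $X$ agrees with $s$ on $\bar x\bar z$ and with $s'$ on
$\bar y$.
\end{itemize}
The last two clauses define the \emph{multivalued dependence atom} and the
\emph{independence atom} of Gr\"adel and V\"a\"an\"anen \cite{GV}; the latter may
also be applied to terms. The former restates the definition in \cite{Engstrom}:
a value of $\bar y$ that is possible given $s(\bar x)$ remains possible given the
values under $s$ of all the variables outside $\bar y$.

By an immediate induction, the empty team satisfies every formula, and a team
satisfies a quantifier free first order formula iff all its members do.

First order logic with the atoms $\mvd{\bar x}{\bar y}$ is called MVDL, and its
extension by $Q$ is $\MVDL(Q)$. A sentence of $\ESO(Q)$ has the form
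$\exists S_1 \ldots \exists S_n\,\psi$, where the $S_i$ are relation variables and
$\psi$ is a sentence of first order logic with $Q$, in negation normal form and
with its Tarskian meaning. Without $Q$ this is existential second order logic,
ESO.

\subsection{The theorem and its earlier proofs}

\begin{thm}\label{main}
Let $Q$ be a monotone quantifier of type $\langle k \rangle$.
\begin{enumerate}
\item[(a)] If $\bar x$ and $\bar y$ are disjoint, then for every formula $\varphi$
and team $X$,
$$X \models Q\bar y\backslash \bar x\,\varphi \ \text{ iff }\
X \models Q\bar y\,(\mvd{\bar x}{\bar y} \land \varphi).$$
Thus replacing all backslashed quantifiers in this way preserves the meaning of
formulas and sentences.
\item[(b)] Over teams with a given domain, every multivalued dependence atom is
equivalent to an independence atom, and every independence atom is equivalent to a
formula of $\MVDL$.
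\item[(c)] Let $Q$ be non-trivial. A property of pairs $M,X$, where $X$ is a
non-empty team with domain $\bar x$, is definable by a formula of $\MVDL(Q)$ iff
it is definable by an $\ESO(Q)$ sentence about $(M,X(\bar x))$. The same holds for
$\MVDL$ and $\ESO$.
\end{enumerate}
\end{thm}

By (b), MVDL and Independence logic have the same strength on formulas, so (c)
holds for Independence logic too. The disjointness in (a) and the non-emptiness in
(c) are tacit in \cite{Engstrom}, and both are necessary.\footnote{If $|M|>1$ then
$\forall y \forall z \exists y\backslash y\,(y=z)$ is false, while
$\forall y\forall z\exists y(\mvd{y}{y} \land y=z)$ is true. As for (c), no formula
fails in the empty team.}

Part (a) is due to Engstr\"om, and part (b) to Engstr\"om and Galliani; see
\cite[Section 3]{Engstrom}. Their arguments are already short. For (a) we reduce
the matter to one identity between teams, which also covers the case of a variable
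that is quantified twice. For (b) we use Galliani's formula.

The difficulty is in (c), which \cite{Engstrom} quotes, without $Q$, from
\cite{Galliani}. Galliani puts the sentence in a Skolem normal form in which each
function symbol has a single tuple of arguments and two of the functions code the
team. He translates this form into inclusion/exclusion logic and that logic into
Independence logic, after which (b) leads to MVDL. Engstr\"om and Kontinen
\cite{EK} add a non-trivial $Q$ by adapting this proof. R\"onnholm \cite{Ronnholm}
has a second route to inclusion/exclusion logic. He stores each relation as the
set of values of a tuple of variables. An ordinary disjunction splits the team and
damages the stored relations, so he has to construct a ``term value preserving''
disjunction.

We take over R\"onnholm's way of storing non-empty relations, and our bounded
quantifiers are close relatives of his inclusion quantifiers. The simplification
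comes from two observations. First, all occurrences of relation variables can be
moved into the quantifier \emph{prefix}, as bounds. The disjunctions of the
sentence are then evaluated only when the stored relations are no longer needed.
Second, the bounded universal quantifier has a one-line definition from
multivalued dependence, justified by the same identity as (a). So we need no
Skolem functions, no functional dependence or exclusion atoms, and no special
disjunction.

\section{Dependence between quantifiers}

We begin by computing what the atom says about a team that a quantifier has just
produced.

\begin{lemma}\label{star}
Let $\bar x \subseteq \dom(X)$ be disjoint from $\bar y$, let $F$ map $X$ to
non-empty subsets of $M^k$, and put
$$F^*(s)=\bigcup\{F(s') \mid s' \in X,\ s'(\bar x)=s(\bar x)\}.$$
Then $X[F/\bar y] \models \mvd{\bar x}{\bar y}$ iff $X[F/\bar y]=X[F^*/\bar y]$.
\end{lemma}
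\begin{proof}
Members $s[\bar a/\bar y]$ and $s'[\bar b/\bar y]$ of $X[F/\bar y]$ agree on
$\bar x$ iff $s$ and $s'$ do, and the atom then demands the assignment
$s[\bar b/\bar y]$. Since no $F(s)$ is empty, the demanded assignments are exactly
the members of $X[F^*/\bar y]$. This team includes $X[F/\bar y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $\emptyset \in Q_M$, the constant function $\emptyset$ witnesses both sides.
Otherwise the lemma applies to every $F:X \to Q_M$. A witness $F$ for the left
side equals $F^*$, so it also witnesses the right side. If $F$ witnesses the right
side, then $F^*$ produces the same team, depends only on $\bar x$, and takes values
in $Q_M$ by monotonicity. So $F^*$ witnesses the left side.
\end{proof}

The treatment of branching in \cite{Engstrom} is a special case. For monotone
$Q_1$ and $Q_2$, let $\Br(Q_1,Q_2)$ consist of the relations that include a
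product $A \times B$ with $A \in (Q_1)_M$ and $B \in (Q_2)_M$.

\begin{prop}
Suppose that $(Q_2)_M \neq \emptyset$ and that $\varphi$ is preserved under
subteams. Let $\bar z$ list $\dom(X)$ and let $\bar x\bar y$ be new variables. Then
$$X \models \Br(Q_1,Q_2)\bar x\bar y\,\varphi \ \text{ iff }\
X \models Q_1\bar x\,Q_2\bar y\,(\mvd{\bar z}{\bar y} \land \varphi).$$
\end{prop}
\begin{proof}
By (a), the right side says that $X[H/\bar x\bar y] \models \varphi$ for some $H$
of the form $H(s)=F(s) \times G(s)$, with $F: X \to (Q_1)_M$ and
$G: X \to (Q_2)_M$. (Where $F(s)$ is empty, $G(s)$ is chosen arbitrarily.) Such an
$H$ witnesses the left side, and any witness for the left side can be shrunk to
such an $H$.
\end{proof}

\subsection{Multivalued dependence and independence}

The two atoms differ in that $\mvd{\bar x}{\bar y}$ looks at all the variables of
the team. As Galliani noticed, unwanted variables can be hidden by quantifying
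them again.

\begin{lemma}\label{hide}
If $\bar x,\bar y,\bar z,\bar e$ partition $\dom(X)$, then
$X \models \forall \bar e \mvd{\bar x}{\bar y}$ iff
$X \models \bar y \perp_{\bar x} \bar z$.
\end{lemma}
\begin{proof}
An assignment belongs to the team produced by $\forall \bar e$ iff it agrees on
$\bar x\bar y\bar z$ with a member of $X$. Substituting this into the truth
condition of $\mvd{\bar x}{\bar y}$ gives that of $\bar y \perp_{\bar x} \bar z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By definition, $\mvd{\bar x}{\bar y}$ is equivalent to
$\bar y \perp_{\bar x} \bar z$ when $\bar z$ lists the remaining variables of the
domain. Conversely, by the lemma, $\bar t \perp_{\bar r} \bar t'$ is equivalent to
$$\exists \bar x\bar y\bar z\,\bigl(\bar x=\bar r \land \bar y=\bar t \land
\bar z=\bar t' \land \forall \bar e \mvd{\bar x}{\bar y}\bigr),$$
where $\bar e$ lists the domain and $\bar x\bar y\bar z$ are new.
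\end{proof}

\section{Bounded quantifiers}

Let us think of a tuple $\bar z$ as storing the relation $X(\bar z)$ in the team
$X$. We want to quantify over the members of that relation. For the existential
quantifier we must be able to say that one stored relation is included in another.
The next formula is a variant of the definition of inclusion atoms in
\cite{Galliani}.

Let $\bar y$ and $\bar z$ be $k$-tuples from the domain $\bar e$ of the team, let
$u,v,w,\bar c$ be new variables, and let $\delta$ be $u \neq v \land v=w$. Write
$\bar y \subseteq \bar z$ for
$$\forall uvw\,\exists \bar c\,\Bigl(\bigl((\delta \land \bar c=\bar y) \lor
(\lnot\delta \land \bar c=\bar z)\bigr) \land
\forall \bar e w \mvd{}{\bar c}\Bigr).$$

\begin{lemma}\label{inc}
$X \models \bar y \subseteq \bar z$ iff $X(\bar y) \subseteq X(\bar z)$.
\end{lemma}
\begin{proof}
The first conjunct leaves exactly one choice of $\bar c$. By Lemma \ref{hide}, the
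second says that the set of values of $\bar c$ occurring with a value $(a,b)$ of
$(u,v)$ is the same for all $(a,b)$. This set is $X(\bar z)$ if $a=b$, and
$X(\bar y) \cup X(\bar z)$ if $a \neq b$. This proves the lemma when $|M|>1$. When
$|M|=1$ both sides hold.
\end{proof}

For a $k$-tuple $\bar y$ of new variables we now define
\begin{align*}
(\exists \bar y \in \bar z)\,\varphi \quad &\text{as} \quad
\exists \bar y\,(\bar y \subseteq \bar z \land \varphi),\\
(\forall \bar y \in \bar z)\,\varphi \quad &\text{as} \quad
\forall \bar y\,\bigl(\bar y \neq \bar z \lor (\mvd{}{\bar y} \land \varphi)\bigr).
\end{align*}

\begin{lemma}\label{bounded}
Let $X$ be non-empty and let $S=X(\bar z)$.
\begin{enumerate}
\item $X \models (\exists \bar y \in \bar z)\,\varphi$ iff
$X[F/\bar y] \models \varphi$ for some $F$ whose values are non-empty subsets of
$S$.
\item $X \models (\forall \bar y \in \bar z)\,\varphi$ iff
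$X[A/\bar y] \models \varphi$ for some $A$ with $S \subseteq A \subseteq M^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $F$ has non-empty values then $\bar z$ still stores $S$ in $X[F/\bar y]$.
Apply Lemma \ref{inc}.

(2) The subteams of $X[M^k/\bar y]$ that can be handed to the right disjunct are
those containing all the assignments with $\bar y=\bar z$. These are the teams
$X[F/\bar y]$ with $s(\bar z) \in F(s)$ for every $s \in X$. By Lemma \ref{star}
with $\bar x$ empty, such a team satisfies $\mvd{}{\bar y}$ iff $F$ is constant.
And for $F$ with constant value $A$, the condition on $F$ says that
$S \subseteq A$.
\end{proof}

\subsection{Existential second order logic}

In Tarskian semantics, the bounded quantifiers $(\exists \bar y \in S)$ and
$(\forall \bar y \in S)$ are given by the families
$\{A \mid A \cap S \neq \emptyset\}$ and $\{A \mid S \subseteq A\}$. Both are upward
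closed, and both are non-trivial as long as $S$ is non-empty. This yields the only
normal form we need.

\begin{lemma}\label{prenex}
Let $Q$ be non-trivial. Over structures in which $S_0$ is non-empty, every
$\ESO(Q)$ sentence about $S_0$ is equivalent to the statement that there are
non-empty relations $S_1,\ldots,S_n$ satisfying a sentence
$$\psi = K_1\bar y_1 \ldots K_m \bar y_m\,\theta.$$
Here each $K_j$ is $\exists$, $\forall$, $Q$, or a quantifier bounded by one of
$S_0,\ldots,S_n$; the bound variables are distinct; and $\theta$ is quantifier free
and mentions no $S_i$.
\end{lemma}
\begin{proof}
Start with $\exists S_1 \ldots \exists S_n\,\psi$, where we may take all the
arities to be positive. For $i=1,\ldots,n$ in turn, replace $\psi$ by
$\psi \lor \psi'$, where $\psi'$ is $\psi$ with the $S_i$-atoms made false. After
this it suffices to let $S_1,\ldots,S_n$ range over non-empty relations. Next, for
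$i=0,\ldots,n$, rewrite the literals
$$S_i(\bar t) \ \text{ as }\ (\exists \bar y \in S_i)\ \bar y=\bar t,
\qquad
\lnot S_i(\bar t) \ \text{ as }\ (\forall \bar y \in S_i)\ \bar y \neq \bar t.$$
Finally, rename the bound variables apart and move all quantifiers to the front.
This is allowed because for non-trivial $K$ and $\circ \in \{\land,\lor\}$ the
formulas $(K\bar y\,\alpha) \circ \beta$ and $K\bar y\,(\alpha \circ \beta)$ are
equivalent when $\bar y$ does not occur in $\beta$, as one sees by considering the
two truth values of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let an $\ESO(Q)$ sentence about $S_0=X(\bar x)$ be given, and take $\psi$ from
Lemma \ref{prenex}. Put $\bar z_0=\bar x$, and for $i \geq 1$ let $\bar z_i$ be a
tuple of new variables whose length is the arity of $S_i$. We may assume that none
of these variables occurs in $\psi$. (If $\bar x$ is empty, $S_0$ is omitted.) Let
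$\psi^+$ be the result of writing $\bar z_i$ for $S_i$ in every bound. We show that
the formula
$$\exists \bar z_1 \ldots \exists \bar z_n\,\psi^+$$
of $\MVDL(Q)$ defines the given property.

Let $\chi=K_{j+1}\bar y_{j+1} \ldots K_m\bar y_m\,\theta$ be a final segment of
$\psi$. Let $Y$ be a non-empty team with domain
$\bar z_0\ldots\bar z_n\bar y_1 \ldots \bar y_j$, and interpret each $S_i$ as
$Y(\bar z_i)$. We claim that
\begin{equation}\label{flat}
Y \models \chi^+ \ \text{ iff }\ (M,S_0,\ldots,S_n),s \models \chi
\text{ for all } s \in Y.
\end{equation}
This is clear for $\chi=\theta$. Suppose that $\chi$ is $K\bar y\,\eta$ and that
the claim holds for $\eta$. Put
$$A_s=\{\bar b \mid (M,S_0,\ldots,S_n),s[\bar b/\bar y] \models \eta\}.$$
If $F$ has non-empty values, then $Y[F/\bar y]$ stores the same relations as $Y$.
So it satisfies $\eta^+$ iff $F(s) \subseteq A_s$ for all $s \in Y$. Therefore,
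using Lemma \ref{bounded} in the last two cases, $Y \models \chi^+$ says that
\begin{itemize}
\item every $A_s$ includes a member of $K_M$, if $K$ is $\exists$, $\forall$ or $Q$;
\item every $A_s$ includes a non-empty subset of $S_i$, if $K\bar y$ is
$(\exists \bar y \in S_i)$;
\item some superset of $S_i$ is included in every $A_s$, if $K\bar y$ is
$(\forall \bar y \in S_i)$.
\end{itemize}
In each case this is the right side of \eqref{flat}, and the claim follows.

Any team $Y$ that $\exists \bar z_1 \ldots \exists \bar z_n$ produces from a
non-empty $X$ stores $X(\bar x)$ in $\bar z_0$ and non-empty relations in
$\bar z_1,\ldots,\bar z_n$. Any non-empty relations $S_1,\ldots,S_n$ can be stored
in this way, by taking $Y=X[S_1/\bar z_1]\ldots[S_n/\bar z_n]$. By \eqref{flat},
$Y \models \psi^+$ iff the stored relations satisfy the sentence $\psi$. So the
formula defines the given property.

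The other direction is the usual transcription of the truth conditions, by
induction on the formula. The conditions for literals and atoms are first order in
the team, conjunction is immediate, and for a disjunction we quantify
existentially over the two subteams. For $K\bar y\,\varphi$ we quantify
existentially over a team $Y$ satisfying $\varphi$. By monotonicity, $Y$ is
$X[F/\bar y]$ for some $F: X \to K_M$ iff every member of $Y$ has the form
$s[\bar b/\bar y]$ with $s \in X$, and
$\{\bar b \mid s[\bar b/\bar y] \in Y\} \in K_M$ for every $s \in X$. This is a
first order condition with one positive occurrence of $K$.

Neither translation introduces $Q$, which gives the statement for MVDL and ESO.
\end{proof}

\section{Conclusion and discussion}\label{discussion}

Placed after a quantifier, the atom $\mvd{\bar x}{\bar y}$ forces the chosen sets
to merge over each value of $\bar x$. For a generalized quantifier this expresses
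scope. For the choice of a set containing the current value of $\bar z$ it
expresses universal quantification over a stored relation. Together with its
existential counterpart, that quantifier is enough for all of ESO, on all
structures including those with one element. Since the proof goes through prenex
form, it does not give a compositional translation, as R\"onnholm's does.

Two conventions remain to be discussed, and neither affects the result. The first
concerns the plain existential quantifier, which in \cite{Vaananen} is
\emph{strict}: it picks one witness for each assignment. Part (a) is indifferent to
how $\exists$ is read inside $\varphi$, and the witnesses in (b) are unique. In (c),
the translation into $\ESO(Q)$ simply quantifies over the witnessing function. In
the opposite translation we replace each $\exists y$ by $\forall y\exists y$. Read
strictly, this pair produces the same teams as the lax $\exists y$, because the
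non-empty subsets of $M$ are exactly the ranges of the functions from $M$ to $M$.
A version of this device appears in \cite{Ronnholm}.

The second is that, as in \cite{Engstrom}, we allow a tuple on the right of the
atom. Single variables suffice, since for disjoint $\bar x$, $y$ and $\bar y'$,
$$\mvd{\bar x}{y\bar y'} \ \text{ is equivalent to }\
\bigl(\forall \bar y' \mvd{\bar x}{y}\bigr) \land \mvd{\bar x y}{\bar y'}.$$
Both conjuncts follow directly from the atom on the left. Conversely, let
$s,s' \in X$ agree on $\bar x$. By Lemma \ref{hide}, the first conjunct gives an
$s'' \in X$ that agrees with $s'$ on $y$ and with $s$ outside $y\bar y'$. The second
conjunct, applied to $s''$ and $s'$, then puts $s[s'(y\bar y')/y\bar y']$ in $X$.

\begin{thebibliography}{9}

\bibitem{Barwise}
J.~Barwise, On branching quantifiers in English,
\emph{Journal of Philosophical Logic} 8 (1979), 47--80.

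\bibitem{Engstrom}
F.~Engstr\"om, Generalized quantifiers in Dependence logic,
\emph{Journal of Logic, Language and Information} 21 (2012), 299--324.
arXiv:1103.0396.

\bibitem{EK}
F.~Engstr\"om and J.~Kontinen, Characterizing quantifier extensions of dependence
logic, \emph{Journal of Symbolic Logic} 78 (2013), 307--316. arXiv:1202.5247.

\bibitem{Fagin}
R.~Fagin, Multivalued dependencies and a new normal form for relational databases,
\emph{ACM Transactions on Database Systems} 2 (1977), 262--278.

\bibitem{Galliani}
P.~Galliani, Inclusion and exclusion dependencies in team semantics: on some logics
of imperfect information, \emph{Annals of Pure and Applied Logic} 163 (2012),
68--84. arXiv:1106.1323.

\bibitem{GV}
E.~Gr\"adel and J.~V\"a\"an\"anen, Dependence and independence,
\emph{Studia Logica} 101 (2013), 399--410.

\bibitem{Ronnholm}
R.~R\"onnholm, Capturing $k$-ary existential second order logic with $k$-ary
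inclusion-exclusion logic, \emph{Annals of Pure and Applied Logic} 169 (2018),
177--215. Extended version: arXiv:1502.05632.

\bibitem{Vaananen}
J.~V\"a\"an\"anen, \emph{Dependence Logic}, Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
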